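\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dist}{dist}

\title[Convolution estimates for complex curves]{A short proof of the convolution estimates\\ for complex curves of simple type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convolution estimate, complex curves, affine arclength measure, Lorentz spaces}
\subjclass[2020]{42B10, 44A12}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Lorentz space estimates of Chung and Ham for convolution with the affine arclength measure on the complex curves $(z,\dots,z^{d-1},\phi(z))$. An elementary lemma about discs in the plane replaces the band structure argument, and a pointwise inequality replaces the usual extrapolation. The same proof covers every polynomial $\phi$ in every dimension, and it includes the Lorentz endpoints.
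\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$ and a complex polynomial $\phi$, and let $h(z)=(z,z^2,\dots,z^{d-1},\phi(z))$ be the corresponding curve of simple type in $\C^d=\mathbb R^{2d}$. Convolution with its affine arclength measure is the operator
\[
\mathcal Af(x)=\int_D f(x-h(z))\,|\phi^{(d)}(z)|^{\frac4{d(d+1)}}\,d\mu(z),
\]
where $D\subset\C$ is the unit disc and $\mu$ is area measure. The critical exponents for $\mathcal A$ are
\[
p=p_d=\frac{d+1}2,\qquad q=q_d=\frac{d(d+1)}{2(d-1)}.
\]
Chung and Ham \cite[Theorems 1.1 and 1.2]{CH} proved that $\mathcal A$ maps $L^{p,u}$ to $L^{q,v}$ for $u<q$, $v>p$ and $u<v$ in two cases: when $\phi(z)=z^N$, and when $d=3$ and $\phi$ is any polynomial of degree at most $N$. Both results are contained in the following theorem.

\begin{theorem}\label{thm}
Let $d\ge2$ and let $\phi$ be a polynomial of degree at most $N$. Then
\[
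\|\mathcal Af\|_{L^{q,v}(\mathbb R^{2d})}\le C\|f\|_{L^{p,u}(\mathbb R^{2d})}
\quad\text{for }\ u\le q,\ \ p\le v,\ \ 0<u\le v\le\infty,
\]
with a constant $C$ that depends only on $d$ and $N$.
\end{theorem}

For $\phi(z)=z^d$ the three conditions on $u$ and $v$ are necessary, by \cite[Appendix B]{CH}. The purpose of this note is the proof, which is much shorter than that of \cite{CH}. The larger class of curves and the endpoints come with it.

The methods in this subject were developed for real curves. Christ \cite{Ch1} obtained the restricted weak type estimate for the moment curve by the method of refinements and the band structure argument. In \cite{Ch2} he showed how inequalities that involve three sets lead to Lorentz space bounds. Stovall combined these ideas to treat the moment curve \cite{S1} and polynomial curves \cite{S2} in the range $u<q$, $v>p$, $u<v$. In the plane the Lorentz endpoints are due to Bak, Oberlin and Seeger \cite{BOS}. A different approach to the Lebesgue space estimates, based on Guth's visibility lemma, was found by Gressman \cite{G}.

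For complex curves, \cite{CH} adapts Stovall's argument and takes its Jacobian bounds from Bak and Ham \cite{BH}. Later, de Dios Pont \cite{dD} proved a Jacobian bound for general complex polynomial curves, and Meade \cite{M} studied convolution estimates for polynomial curves in $\C^3$. We treat only curves of simple type.

The closest earlier argument to ours is that of Dendrinos and Stovall \cite{DS}. Following a suggestion of Gressman, they avoid band structures for real curves by making the parameters increase, $t_1<\dots<t_d$. This keeps nonconsecutive parameters far apart. We aim for the same pattern of separation, but we reach it without an order, which $\C$ does not provide.

Our proof keeps Christ's refinements and his use of three sets, and it has three ingredients.
\begin{enumerate}[(1)]
\item A holomorphic change of parameter removes the weight and reduces the Jacobian to a Vandermonde determinant (Section \ref{sec:jac}). As in \cite{BH}, we integrate $\phi^{(d)}$ over convex sets on which its argument is nearly constant. The Genocchi--Hermite formula lets us do this in all dimensions at once.
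\item From most points of a planar set, one can move within the set so as to avoid a few distant discs: either the set has enough mass nearby, or it is spread out (Lemma \ref{lem:prune}). This gives both three-set inequalities from one construction with exactly $d$ parameters (Section \ref{sec:chain}). No bands, slices or Jacobian error terms occur.
\item A sum of nonnegative functions is controlled pointwise by their pairwise minima, see \eqref{pointwise}. This replaces the pigeonholing in the passage to Lorentz spaces (Sections \ref{sec:lor} and \ref{sec:proof}).
\end{enumerate}
We use no result from the papers just discussed. Beyond basic analysis, we need only B\'ezout's theorem, the Genocchi--Hermite formula, and textbook properties of Lorentz spaces.

Throughout, sets and functions are Borel, functions are nonnegative when an operator is applied to them, and $|\cdot|$ denotes Lebesgue measure when applied to a set. Implicit constants depend only on $d$ and $N$. We write
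\[
m=\frac{d(d+1)}2,\qquad V(z_1,\dots,z_d)=\prod_{i<j}|z_i-z_j|.
\]
We assume that $\phi^{(d)}\not\equiv0$, since otherwise $\mathcal A=0$. In particular $N\ge d$.

\section{A lower bound for the Jacobian}\label{sec:jac}

\begin{lemma}\label{lem:jac}
Up to a null set, $D$ is the disjoint union of at most $(8N)^N$ convex open sets $\Delta$ with the following property. There is a biholomorphic map $\psi$ from $\Delta$ onto an open set $U\subset\C$ such that $|\psi'|=|\phi^{(d)}|^{1/m}$ and the curve $\gamma=h\circ\psi^{-1}$ satisfies
\begin{equation}\label{jac}
|\det(\gamma'(\zeta_1),\dots,\gamma'(\zeta_d))|\gtrsim V(\zeta_1,\dots,\zeta_d)\qquad\text{on }U^d.
\end{equation}
\end{lemma}

\begin{proof}
Put $P=\phi^{(d)}$. Around each zero of $P$, cut the plane into $8N$ open sectors of angle $\pi/(4N)$. The sets $\Delta$ are the nonempty intersections of $D$ with one sector for each zero. On such a set $P$ does not vanish, and, by factoring $P$, a continuous branch of $\arg P$ stays in an interval of length $\pi/4$.

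Let $\psi$ be a primitive on $\Delta$ of the corresponding branch of $P^{1/m}$. The argument of $\psi'$ also stays in an interval of length $\pi/4$, so the average of $\psi'$ over a segment in $\Delta$ is never zero. Hence $\psi$ is injective.

Take distinct $z_1,\dots,z_d\in\Delta$, put $\zeta_i=\psi(z_i)$, and let $M$ be the maximum of $|P|$ on the convex hull of the $z_i$. By Cramer's rule, the divided difference $\phi'[z_1,\dots,z_d]$ is the quotient of $\det(1,z_i,\dots,z_i^{d-2},\phi'(z_i))_{i=1}^d$ by the Vandermonde determinant. By the Genocchi--Hermite formula (see \cite{dB}),
\[
(d-1)!\,\phi'[z_1,\dots,z_d]=\int_\Sigma P(t_1z_1+\dots+t_dz_d)\,dt,
\]
where $dt$ is the uniform probability measure on $\Sigma=\{t_i\ge0,\ \sum t_i=1\}$. Therefore
\begin{align*}
|\det(h'(z_1),\dots,h'(z_d))|
&=V(z)\Big|\int_\Sigma P\Big(\sum t_iz_i\Big)dt\Big|\\
&\gtrsim V(z)\int_\Sigma\Big|P\Big(\sum t_iz_i\Big)\Big|\,dt\gtrsim V(z)M.
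\end{align*}
The first inequality uses the restriction on $\arg P$. The second is the equivalence of the $L^1$ and $L^\infty$ norms on the polynomials of degree at most $N$ on $\Sigma$. Finally, $|\psi'(z_i)|\le M^{1/m}$ and $|\zeta_i-\zeta_j|\le M^{1/m}|z_i-z_j|$. Since $m-d=d(d-1)/2$, the chain rule gives
\[
|\det(\gamma'(\zeta_1),\dots,\gamma'(\zeta_d))|\gtrsim V(z)M^{(m-d)/m}\ge V(\zeta).\qedhere
\]
\end{proof}

Since $d\mu(\psi(z))=|\phi^{(d)}(z)|^{2/m}d\mu(z)$, the operator $\mathcal A$ is a sum of boundedly many operators of the form
\[
Tf(x)=\int_U f(x-\gamma(\zeta))\,d\mu(\zeta),
\]
with $|U|<\infty$. We fix one of them. Its adjoint is $T^*g(y)=\int_U g(y+\gamma(\zeta))\,d\mu(\zeta)$. The curve enters the rest of the proof only through the next lemma.

\begin{lemma}\label{lem:area}
Let $\Phi(\zeta)=x+\sum_{i=1}^d\pm\gamma(\zeta_i)$, where $x\in\C^d$ and the signs are fixed. If $Z\subset U^d$ and $\Phi(Z)\subset A$, then $|A|\gtrsim\int_Z V^2$.
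\end{lemma}

\begin{proof}
The real Jacobian of $\Phi$ is the squared modulus of its complex Jacobian, so it is $\gtrsim V^2$ by \eqref{jac}. In the variables $z_i=\psi^{-1}(\zeta_i)$, the equation $\Phi=y$ is a system of $d$ polynomial equations of degree at most $N$. By B\'ezout's theorem it has at most $N^d$ isolated solutions, and every solution with $V\ne0$ is isolated. Now apply the area formula.
\end{proof}

\section{Separated chains for complex variables}\label{sec:chain}

For sets $E,F\subset\C^d$ of finite measure with $\langle T\chi_E,\chi_F\rangle>0$, put
\[
\alpha=\frac{\langle T\chi_E,\chi_F\rangle}{|F|},\qquad
\beta=\frac{\langle T\chi_E,\chi_F\rangle}{|E|}.
\]
This section is devoted to the following two inequalities, which correspond to Lemmas 3.1 and 4.1 of \cite{CH}. No relation among $\alpha,\beta,\alpha',\beta'$ is assumed.

\begin{lemma}\label{lem:three}
Let $E',F'\subset\C^d$ and $\alpha',\beta'>0$.
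\begin{enumerate}[(i)]
\item If $T\chi_{E'}\ge\alpha'$ on $F$, then $|E'|\gtrsim(\alpha')^d\,\beta^{d-1}\alpha^{(d-1)(d-2)/2}$.
\item If $T^*\chi_{F'}\ge\beta'$ on $E$, then $|F'|\gtrsim(\beta')^2\,\beta^{d-2}\alpha^{d(d-1)/2}$.
\end{enumerate}
\end{lemma}

We call a pair $(y,\zeta)\in\C^d\times U$ an \emph{edge}, with \emph{tail} $y$, \emph{head} $y+\gamma(\zeta)$ and \emph{label} $\zeta$. For a set $\Omega$ of edges, let $\Omega_y$ be the set of labels of its edges with tail $y$, and let $\Omega^x$ be the set of labels of its edges with head $x$. By translation invariance,
\[
|\Omega|=\int|\Omega_y|\,dy=\int|\Omega^x|\,dx.
\]
We write $B(w,\delta)$ for an open disc in $\C$.

\begin{lemma}\label{lem:prune}
Let $\Omega$ be a set of edges with tails in $E$ and heads in $F$. Let $a,b>0$, and define $\delta>0$ by $\pi(3\delta)^2=a$. Then there is $\widetilde\Omega\subset\Omega$ with
\[
|\Omega\setminus\widetilde\Omega|\le(d+1)(a|F|+2b|E|)
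\]
and with the following properties. Suppose that an edge of $\widetilde\Omega$ has tail $y$, head $x$ and label $\zeta$, and that $W\subset\C$ has at most $d$ points.
\begin{enumerate}[(a)]
\item The set of $\eta\in\Omega^x$ with $\dist(\eta,W)\ge3\delta$ has area at least $a$.
\item If $\dist(\zeta,W)\ge3\delta$, then the set of $\eta\in\Omega_y$ with $\dist(\eta,W)\ge\delta$ and $\pi|\eta-\zeta|^2\ge b$ has area at least $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{light} part of $\Omega_y$ by
\[
L_y=\{\xi\in\Omega_y:\ |\Omega_y\cap B(\xi,2\delta)|<2b\}.
\]
Any disc of radius $\delta$ meets $L_y$ in area at most $2b$, because if it contains a point $\xi\in L_y$ then it lies in $B(\xi,2\delta)$.

Delete from $\Omega$ all edges with head $x$ whenever $|\Omega^x|<(d+1)a$. Delete also all edges $(y,\xi)$ with $\xi\in L_y$ whenever $|L_y|<2(d+1)b$. Let $\widetilde\Omega$ be what remains. By Tonelli's theorem it is a Borel set, and the deleted edges have measure at most $(d+1)(a|F|+2b|E|)$.

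For (a), we have $|\Omega^x|\ge(d+1)a$, and we must avoid at most $d$ discs of area $a$.

For (b), we first find a subset of $\Omega_y$ of area at least $2b$ whose points are at distance at least $\delta$ from $W$. If $\zeta\notin L_y$, take $\Omega_y\cap B(\zeta,2\delta)$. If $\zeta\in L_y$, then $|L_y|\ge2(d+1)b$ because the edge was not deleted, and we take $L_y\setminus\bigcup_{w\in W}B(w,\delta)$. In either case, removing the disc of area $b$ centered at $\zeta$ leaves area at least $b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
{\sl Step 1. Refinement.}
Let $\Omega_d$ be the set of all edges with tail in $E$ and head in $F$, so that $|\Omega_d|=\alpha|F|=\beta|E|$. Put
\[
a=\frac{\alpha}{6d(d+1)},\qquad b=\frac{\beta}{6d(d+1)},
\]
and use Lemma \ref{lem:prune} to define $\Omega_i=\widetilde{\Omega_{i+1}}$ for $i=d-1,\dots,2$. Each step loses at most $|\Omega_d|/(2d)$, so $|\Omega_2|\ge|\Omega_d|/2$. Note that $\delta^2\sim\alpha$.

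\smallskip
{\sl Step 2. Construction of chains.}
A \emph{chain} consists of points $v_0,\dots,v_d$ and edges $e_1,\dots,e_d$, where $e_i$ joins $v_{i-1}$ to $v_i$ and has label $\zeta_i$. The points are alternately heads and tails, with $v_1$ a head in case (i) and a tail in case (ii). Thus a chain is determined by its labels and any one of its points. Set $\rho_i=\alpha$ if $v_i$ is a head and $\rho_i=\beta$ if $v_i$ is a tail. Set $(A,\rho')=(E',\alpha')$ in case (i) and $(A,\rho')=(F',\beta')$ in case (ii).

Let $\mathcal C$ be the set of all chains that result from the following choices, made in this order.
\begin{enumerate}[(1)]
\item Choose any $e_2\in\Omega_2$. This fixes $v_1$, $v_2$ and $\zeta_2$.
\item In case (ii) only, choose $\zeta_1$ with $v_0=v_1+\gamma(\zeta_1)\in F'$, outside the disc of area $\beta'/2$ centered at $\zeta_2$. Since $v_1\in E$, the choices have area at least $\beta'/2$.
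\item For $i=2,\dots,d-1$, given $e_i\in\Omega_i$, choose $e_{i+1}\in\Omega_{i+1}$ at the point $v_i$. If $v_i$ is a head, choose its label as in Lemma \ref{lem:prune}(a), where $W$ consists of all labels chosen so far. If $v_i$ is a tail, choose its label as in Lemma \ref{lem:prune}(b), where $W$ consists of all labels chosen so far except $\zeta_i$. The choices have area $\gtrsim\rho_i$.
\item In case (i) only, choose $\zeta_1$ with $v_0=v_1-\gamma(\zeta_1)\in E'$, outside the discs of area $\alpha'/d$ centered at $\zeta_2,\dots,\zeta_d$. Since $v_1\in F$, the choices have area at least $\alpha'/d$.
\end{enumerate}
The hypothesis of (b) holds whenever we use it. Indeed, if $v_2$ is a tail then we are in case (i) and $W$ is empty. If $v_i$ is a tail and $i\ge3$, then $\zeta_i$ was chosen by (a), at distance at least $3\delta$ from all labels chosen before it.

In the coordinates $(v_1,\zeta_1,\dots,\zeta_d)$ the set $\mathcal C$ is Borel, and Tonelli's theorem gives $|\mathcal C|\gtrsim|\Omega_d|\,\rho'\rho_2\cdots\rho_{d-1}$. Replacing the coordinate $v_1$ by $v_d$ preserves measure. Let $X=F$ if $v_d$ is a head and $X=E$ if it is a tail. Then $v_d\in X$ and $|\Omega_d|=\rho_d|X|$, so
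\begin{equation}\label{count}
|\mathcal C|\gtrsim|X|\,\rho'\rho_2\cdots\rho_d.
\end{equation}

\smallskip
{\sl Step 3. The Vandermonde determinant.}
On $\mathcal C$ we have $|\zeta_{i+1}-\zeta_i|^2\gtrsim\rho_i$ for $2\le i\le d-1$. Each of the $(d-2)(d-3)/2$ nonconsecutive pairs among $\zeta_2,\dots,\zeta_d$ has $|\zeta_i-\zeta_j|^2\ge\delta^2\sim\alpha$. For the remaining pairs,
\[
\prod_{j=2}^d|\zeta_1-\zeta_j|^2\gtrsim\Pi:=
\begin{cases}(\alpha')^{d-1}&\text{in case (i)},\\
\beta'\alpha^{d-2}&\text{in case (ii)}.\end{cases}
\]
Hence
\begin{equation}\label{vander}
V(\zeta)^2\gtrsim\Pi\,\alpha^{(d-2)(d-3)/2}\rho_2\cdots\rho_{d-1}\qquad\text{on }\mathcal C.
\end{equation}

Every chain in $\mathcal C$ has $v_0=v_d+\sum\pm\gamma(\zeta_i)\in A$, with fixed signs. Apply Lemma \ref{lem:area} for each fixed $v_d\in X$ and integrate over $X$. This gives $|A||X|\gtrsim\int_{\mathcal C}V^2$. Since $\rho_i\rho_{i+1}=\alpha\beta$, we have
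\[
(\rho_2\cdots\rho_{d-1})(\rho_2\cdots\rho_d)=\rho_2(\alpha\beta)^{d-2}.
\]
Therefore \eqref{count} and \eqref{vander} yield
\[
|A|\gtrsim\rho'\,\Pi\,\rho_2\,\beta^{d-2}\alpha^{(d-1)(d-2)/2}.
\]
As $\rho_2=\beta$ in case (i) and $\rho_2=\alpha$ in case (ii), this proves both assertions.
\end{proof}

\section{Lemmas for the Lorentz space inequalities}\label{sec:lor}

We write $\|f\|_{p,r}=\|t^{1/p}f^*(t)\|_{L^r(dt/t)}$, where $f^*$ is the decreasing rearrangement of $f$. We use the following standard facts, valid for any first index $1<p<\infty$; see \cite[Chapter 4, Section 4]{BS}.
\begin{enumerate}
\item[(L1)] $\|f\|_{p,v}\le2\|f\|_{p,u}$ for $0<u\le v\le\infty$.
\item[(L2)] $\|\sum f_n\|_{p,r}\le p'\sum\|f_n\|_{p,r}$ for $1\le r\le\infty$.
\item[(L3)] $\|f\|_{p,r}$ is comparable to $\sup\{\int|fg|:\|g\|_{p',r'}\le1\}$, uniformly for $r$ in compact subsets of $(1,\infty)$.
\item[(L4)] $\|f\|_{p,r}^r=p\int_0^\infty\lambda^{r-1}|\{|f|>\lambda\}|^{r/p}d\lambda$ for $r<\infty$, and\\ $\|f\|_{p,\infty}=\sup_\lambda\lambda|\{|f|>\lambda\}|^{1/p}$.
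\end{enumerate}

Our first lemma restates Lemma \ref{lem:three}: the images of two sets of very different sizes have little overlap.

\begin{lemma}\label{lem:min}
Let $\varepsilon_0=1/(3m)$. If $0<|E|\le|E'|<\infty$ and $0<|F|\le|F'|<\infty$, then
\begin{align}
\Big\|\min\Big(\frac{T\chi_E}{|E|^{1/p}},\frac{T\chi_{E'}}{|E'|^{1/p}}\Big)\Big\|_{q,\infty}
&\lesssim\Big(\frac{|E|}{|E'|}\Big)^{\varepsilon_0},\label{minT}\\
\Big\|\min\Big(\frac{T^*\chi_F}{|F|^{1/q'}},\frac{T^*\chi_{F'}}{|F'|^{1/q'}}\Big)\Big\|_{p',\infty}
&\lesssim\Big(\frac{|F|}{|F'|}\Big)^{\varepsilon_0}.\label{minTstar}
\end{align}
\end{lemma}

\begin{proof}
We use the identities $m/p=d$, $m/q=d-1$ and $m-d=d(d-1)/2$.

For \eqref{minT}, let $F$ denote the set where the minimum exceeds $\lambda>0$. It has finite measure because $T\chi_E\in L^1$, and we may assume that $|F|>0$. Then $\alpha\ge\lambda|E|^{1/p}$ and $\beta=\alpha|F|/|E|$. Lemma \ref{lem:three}(i), with $\alpha'=\lambda|E'|^{1/p}$, gives
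\[
|E'|\gtrsim(\alpha')^d\alpha^{m-d}\Big(\frac{|F|}{|E|}\Big)^{d-1}
\ge\lambda^m|F|^{m/q}\,|E'|^{d/p}|E|^{1-d/p}.
\]
Thus $(\lambda|F|^{1/q})^m\lesssim(|E|/|E'|)^{d/p-1}$, and $d/p-1=\frac{d-1}{d+1}\ge\frac13$.

For \eqref{minTstar}, let $E$ denote the set where the minimum exceeds $\lambda$. As before we may assume that $0<|E|<\infty$. Then $\beta\ge\lambda|F|^{1/q'}$ and $\alpha=\beta|E|/|F|$. Lemma \ref{lem:three}(ii), with $\beta'=\lambda|F'|^{1/q'}$, gives
\[
|F'|\gtrsim(\beta')^2\beta^{m-2}\Big(\frac{|E|}{|F|}\Big)^{m-d}
\ge\lambda^m|E|^{m/p'}\,|F'|^{2/q'}|F|^{1-2/q'}.
\]
Thus $(\lambda|E|^{1/p'})^m\lesssim(|F|/|F'|)^{2/q'-1}$, and $2/q'-1\ge\frac13$ because $q\ge3$.
\end{proof}

The second lemma is general. In it, $p$ and $q$ denote arbitrary exponents in $(1,\infty)$. Its proof starts from the standard decomposition of a function over sets of dyadic measure (compare \cite[Lemma 5.1]{KT}).

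\begin{lemma}\label{lem:sum}
Let $S$ be convolution with a finite positive measure on $\mathbb R^{2d}$. Let $1\le r\le q$ or $r=\infty$, and put $s=\min(q,r)$. Suppose that, for some $K,\varepsilon>0$,
\begin{equation}\label{hyp}
\Big\|\min\Big(\frac{S\chi_E}{|E|^{1/p}},\frac{S\chi_{E'}}{|E'|^{1/p}}\Big)\Big\|_{q,r}
\le K\Big(\frac{|E|}{|E'|}\Big)^{\varepsilon}
\end{equation}
whenever $0<|E|\le|E'|<\infty$. Then $\|Sf\|_{q,r}\le C(q,\varepsilon)K\|f\|_{p,s}$.
\end{lemma}

\begin{proof}
Let $0\le f\in L^{p,s}$. For $k\in\mathbb Z$, the set $\{f^*(2^k)<f\le f^*(2^{k-1})\}$ has measure at most $2^k$. Enlarge it to a set $E_k$ of measure exactly $2^k$, and put
\[
a_k=2^{k/p}f^*(2^{k-1}),\qquad G_k=2^{-k/p}S\chi_{E_k}.
\]
Then $f\le\sum_k a_k2^{-k/p}\chi_{E_k}$ and $Sf\le\sum_ka_kG_k$ almost everywhere. Since $f^*$ is decreasing, $\|a\|_{\ell^s}\le C\|f\|_{p,s}$ with an absolute constant $C$. So it suffices to prove that $\|\sum a_kG_k\|_{q,r}\le C(q,\varepsilon)K\|a\|_{\ell^s}$. By monotone convergence we may assume that only finitely many $a_k$ are nonzero.

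Put $w_k=a_kG_k$. At a given point, let $k$ be an index for which $w_k$ is largest. There $w_{k+n}=\min(w_k,w_{k+n})$ for every $n$. Consequently, at every point,
\begin{equation}\label{pointwise}
\sum_{l\in\mathbb Z}w_l\le\sum_{n\in\mathbb Z}\ \sup_k\,\min(w_k,w_{k+n}).
\end{equation}

A level set of a supremum is the union of the level sets. So (L4), with $r/q\le1$ if $r$ is finite, shows that $\|\sup_kg_k\|_{q,r}^s\le\sum_k\|g_k\|_{q,r}^s$ for any $g_k\ge0$. Moreover,
\[
\min(w_k,w_{k+n})\le(a_k+a_{k+n})\min(G_k,G_{k+n}).
\]
By \eqref{hyp} it follows that
\[
\big\|\sup_k\min(w_k,w_{k+n})\big\|_{q,r}
\le K2^{-\varepsilon|n|}\Big(\sum_k(a_k+a_{k+n})^s\Big)^{1/s}
\le2K2^{-\varepsilon|n|}\|a\|_{\ell^s}.
\]
We finish by summing over $n$, using \eqref{pointwise} and (L2).
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Now $p=p_d$ and $q=q_d$ again. If $u,v$ are as in the theorem, then $r=\max(u,p)$ satisfies $u\le r\le v$ and $p\le r\le q$. By (L1), (L2) and the reduction in Section \ref{sec:jac}, it is enough to prove that
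\begin{equation}\label{goal}
\|Tf\|_{q,r}\lesssim\|f\|_{p,r}\qquad\text{for }p\le r\le q.
\end{equation}

First apply Lemma \ref{lem:sum} to $T^*$, with the exponents $(q',p')$ and $r=\infty$. Its hypothesis is \eqref{minTstar}, so $\|T^*g\|_{p',\infty}\lesssim\|g\|_{q',p'}$. Hence
\[
\langle T\chi_E,g\rangle=\int_ET^*g\lesssim|E|^{1/p}\|g\|_{q',p'},
\]
and (L3) gives
\begin{equation}\label{boot}
\|T\chi_E\|_{q,p}\lesssim|E|^{1/p}.
\end{equation}

Next let $p<r\le q$, and let $w$ be the minimum that appears in \eqref{minT}. By \eqref{boot} we have $\|w\|_{q,p}\lesssim1$. Together with \eqref{minT}, this gives
\[
\|w\|_{q,r}\le\|w\|_{q,p}^{p/r}\,\|w\|_{q,\infty}^{1-p/r}
\lesssim\Big(\frac{|E|}{|E'|}\Big)^{\varepsilon_0(1-p/r)}.
\]
A second application of Lemma \ref{lem:sum}, now to $T$, proves \eqref{goal} for $p<r\le q$. The constant is uniform for $(p+q)/2\le r\le q$.

The estimates \eqref{minT} and \eqref{minTstar} are symmetric under the exchange of $(T,p,q)$ with $(T^*,q',p')$. So the same argument gives $\|T^*g\|_{p',r'}\lesssim\|g\|_{q',r'}$ for $q'<r'\le p'$, uniformly for $r'$ bounded away from $q'$. By (L3), this is \eqref{goal} for $p\le r<q$, with a uniform constant for $p\le r\le(p+q)/2$. The two ranges cover $[p,q]$, and the theorem is proved. \qed

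\begin{thebibliography}{99}

\bibitem{BH} J.-G. Bak and S. Ham, \emph{Restriction of the Fourier transform to some complex curves}, J. Math. Anal. Appl. \textbf{409} (2014), 1107--1127.

\bibitem{BOS} J.-G. Bak, D. M. Oberlin and A. Seeger, \emph{Two endpoint bounds for generalized Radon transforms in the plane}, Rev. Mat. Iberoamericana \textbf{18} (2002), 231--247.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators}, Academic Press, Boston, 1988.

\bibitem{dB} C. de Boor, \emph{Divided differences}, Surv. Approx. Theory \textbf{1} (2005), 46--69.

\bibitem{Ch1} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998), no. 19, 1033--1048.

\bibitem{Ch2} M. Christ, \emph{Quasiextremals for a Radon-like transform}, arXiv:1106.0722.

\bibitem{CH} H. Chung and S. Ham, \emph{Convolution estimates for measures on some complex curves}, Ann. Mat. Pura Appl. \textbf{198} (2019), 837--867. Numbering follows arXiv:1503.08569.

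\bibitem{DS} S. Dendrinos and B. Stovall, \emph{Uniform bounds for convolution and restricted X-ray transforms along degenerate curves}, J. Funct. Anal. \textbf{268} (2015), 585--633.

\bibitem{dD} J. de Dios Pont, \emph{A geometric lemma for complex polynomial curves with applications in Fourier restriction theory}, arXiv:2003.14140.

\bibitem{G} P. T. Gressman, \emph{Testing conditions for multilinear Radon-Brascamp-Lieb inequalities}, arXiv:2201.12201.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{M} C. Meade, \emph{Uniform convolution and Fourier restriction estimates for complex polynomial curves in $\mathbb C^3$}, arXiv:2012.09651.

\bibitem{S1} B. Stovall, \emph{Endpoint bounds for a generalized Radon transform}, J. Lond. Math. Soc. (2) \textbf{80} (2009), 357--374.

\bibitem{S2} B. Stovall, \emph{Endpoint $L^p\to L^q$ bounds for integration along certain polynomial curves}, J. Funct. Anal. \textbf{259} (2010), 3205--3229.

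\end{thebibliography}

\end{document}
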